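\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Convergence without symmetrization for the viscous Hamilton-Jacobi equation with critical absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of non-negative solutions to $\partial_tu-\Delta u+|\nabla u|^q=0$ in $(0,\infty)\times\real^N$ for the critical exponent $q=1$, which separates finite time extinction from algebraic decay. Under an optimal decay condition on the initial datum, and with no symmetry assumption, the solution divided by an explicit function of time is shown to converge to a positive solution of $\Delta\Phi-|\nabla\Phi|+\Phi/4=0$. When $N\ge2$ this profile is \emph{not universal}. The profiles which occur are in one-to-one correspondence with the positive continuous functions on the unit sphere and, for an open dense set of data, the profile is not radially symmetric about any point. This differs from every case $q>1$, where compactly supported solutions become radial. All profiles are nevertheless \emph{strictly log-concave}, so that the maximum points of the solution converge to a single point.
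\end{abstract}

\section{Introduction and results}\label{sec.intro}

This paper is about the large time behavior of solutions to
\begin{equation}\label{eq1}
\partial_tu-\Delta u+|\nabla u|=0,\qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
in any dimension $N\ge1$, with a non-negative initial condition
\begin{equation}\label{eq2}
u(0)=u_0
\end{equation}
which decays at infinity but is otherwise arbitrary.

Eq.~\eqref{eq1} is the case $q=1$ of the viscous Hamilton-Jacobi equation
$$
\partial_tu-\Delta u+|\nabla u|^q=0,
$$
in which diffusion competes with a gradient absorption. For compactly supported data and $q>1$, the outcome of this competition is known. Setting $q_*=(N+2)/(N+1)$, the solution approaches a multiple of the heat kernel if $q>q_*$ \cite{BKL04,BGK04}, a heat kernel with a logarithmic correction if $q=q_*$ \cite{GL07}, and the very singular solution if $1<q<q_*$ \cite{BKL04}. In each case the limit is radially symmetric and the shape of $u_0$ is forgotten. For $0<q<1$ the solution vanishes in finite time \cite{BLS01,BLSS02,Gi05}. In that range Iagar, Lauren\c cot, and Stinner \cite{ILS17} proved instantaneous shrinking of the support and, for a class of radial data, single point extinction.

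The exponent $q=1$ lies between these two regimes. Benachour, Roynette, and Vallois \cite{BRV96,BRV97} used the fact that \eqref{eq1} becomes linear along radially non-increasing solutions to obtain optimal decay estimates, and these carry over to other data by comparison. For general data, however, the equation is truly nonlinear and has no scaling in space and time, and two-sided bounds do not identify a limit. The case $q=1$ is singled out as an open one in \cite{ILS17}, and is described in \cite{IL17} as being out of reach. To our knowledge it has remained unknown whether a general solution has an asymptotic profile when $N\ge2$. For the analogous homogeneous equation $\partial_tu-\Delta_pu+|\nabla u|^{p-1}=0$ with $p\ne2$, the known profiles are radial: see \cite{ILV11} for $p>2$, and \cite{IL17} for $p<2$ and radial data.

We prove here that a profile exists, and we find all the profiles that occur. In dimension $N\ge2$ they form an infinite-dimensional family.

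\bigskip

\noindent\textbf{Main results.} We write $r=|x|$ and $\nu:=(N-1)/2$. The unit sphere $\sph$ of $\real^N$ carries its uniform probability measure, and we set
$$
d\mu:=e^{r}r^{N-1}\,dr\,d\omega,\qquad x=r\omega,\quad\omega\in\sph .
$$
With $(a)_n=a(a+1)\cdots(a+n-1)$, let
$$
F(s):=\sum_{n\ge0}\frac{(\nu s/2)^n}{(\nu)_n\,n!},\qquad \chi(r):=\sum_{n\ge0}\frac{(\nu r)^n}{(2\nu)_n\,n!}
$$
if $N\ge2$, and $F(s)=\chi(s):=1+s/2$ if $N=1$. We define
\begin{equation}\label{defK}
\phi(r):=e^{-r/2}\chi(r),\qquad K_\theta(x):=e^{-r/2}F(r+x\cdot\theta),\quad\theta\in\sph .
\end{equation}
The function $\phi$ is a radial solution to the nonlinear eigenvalue problem
\begin{equation}\label{eig}
\Delta\Phi-|\nabla\Phi|+\frac14\Phi=0\quad\text{in }\real^N .
\end{equation}
Given a positive function $g\in C(\sph)$, a \emph{profile with shape function $g$} is a positive solution $\Phi\in C^2(\real^N)$ to \eqref{eig} such that
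\begin{equation}\label{shape}
\lim_{r\to\infty}\frac{\Phi(r\theta)}{\phi(r)}=g(\theta)\quad\text{uniformly in }\theta\in\sph .
\end{equation}
We shall see that there is exactly one, and we denote it by $\Phi_g$.

For a continuous function $f$ we set
\begin{equation}\label{norm}
\bar f(r):=\max_{|x|=r}|f(x)|,\qquad \|f\|_*:=\int\bar f\phi\,d\mu .
\end{equation}
Let $X$ be the Banach space of continuous functions vanishing at infinity with $\|f\|_X:=\|f\|_\infty+\|f\|_*<\infty$. Let $X_+$ be the set of its non-negative, non-zero elements. For $N\ge2$, the condition $\|f\|_*<\infty$ means that
$$
\int_1^\infty\bar f(r)\,r^{(2N-1)/4}\,e^{r/2+\sqrt{2(N-1)r}}\,dr<\infty .
$$
In all dimensions, $X$ contains every continuous $f$ with $|f|\le Ce^{-ar}$ for some $a>1/2$.

The decay rate is $e^{-t/4}\gamma(t)$, where $\gamma$ is the positive decreasing function defined in \eqref{defgamma} below. As $t\to\infty$,
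\begin{equation}\label{gamma}
\gamma(t)\sim\begin{cases}2\pi^{-1/2}\,t^{-3/2},&N=1,\\ A_N\,t^{-5/6}e^{-\kappa t^{1/3}},&N\ge2,\end{cases}
\end{equation}
with
$$
\kappa:=3\Big(\frac{\pi\nu}{2}\Big)^{2/3},\qquad A_N:=\frac{2\nu^{2\nu-1}}{\Gamma(2\nu)^2}\Big(\frac{\pi\nu}{2}\Big)^{1/3}\Big(\frac\pi3\Big)^{1/2}.
$$

\begin{theorem}[Convergence to a profile]\label{th.conv}
Let $u$ be the solution to \eqref{eq1}-\eqref{eq2} with $u_0\in X_+$. The formula
\begin{equation}\label{formula}
\Lambda[u_0](\theta):=\int u_0K_\theta\,d\mu-\int_0^\infty e^{t/4}\int\big(|\nabla u|+\partial_ru\big)K_\theta\,d\mu\,dt
\end{equation}
defines a positive continuous function $g=\Lambda[u_0]$ on $\sph$. There is a unique profile $\Phi_g$ with shape function $g$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\frac{e^{t/4}}{\gamma(t)}\,u(t)=\Phi_g\quad\text{in }L^1(\real^N)\cap W^{1,\infty}(\real^N).
\end{equation}
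The map $\Lambda:X_+\to C(\sph)$ is continuous.
\end{theorem}

The decay condition is optimal. For radially non-increasing data it is also necessary for \eqref{conv}, see Proposition~\ref{prop.opt}. We claim no novelty for the decay rate itself or for radially non-increasing data, for which we refer to \cite{BRV96,BRV97}. The content of Theorem~\ref{th.conv} is the existence of the limit for general data. The next result describes the set of limits.

\begin{theorem}[Non-universality]\label{th.all}
\begin{itemize}
\item[(i)] For every positive $g\in C(\sph)$ there is $u_0\in X_+$ with $\Lambda[u_0]=g$. In particular, $\Phi_g$ exists and is the asymptotic profile of a solution. The shape functions of smooth compactly supported data are dense among the positive functions in $C(\sph)$.
\item[(ii)] $\Phi_g$ is radially symmetric about a point $x_0$ if and only if $g(\theta)=ae^{x_0\cdot\theta/2}$ for some $a>0$. In that case $\Phi_g(x)=a\phi(|x-x_0|)$.
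\item[(iii)] If $N=1$, every profile is of this form. If $N\ge2$, the data whose profile is not radially symmetric about any point form an open dense subset of $X_+$.
\end{itemize}
\end{theorem}

Thus, for $N\ge2$, there are smooth compactly supported data for which the solution never becomes round, even after a translation. A related memory of the initial shape is known for fronts of the Fisher-KPP equation, see \cite{RRR19} and the references therein. There it appears as a direction-dependent shift of an expanding front, and the limit on compact sets is a constant. Here it is visible in the limit itself, in the original variable $x$.

One geometric feature is common to all solutions.

\begin{theorem}[Log-concavity and single hot spot]\label{th.concave}
For every positive $g\in C(\sph)$, the function $\log\Phi_g$ is strictly concave in $\real^N$. Consequently, if $u_0\in X_+$, the set of maximum points of $u(t)$ converges to a single point as $t\to\infty$.
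\end{theorem}

Let us explain the proof of Theorem~\ref{th.conv}. Since $|\nabla u|\ge-\partial_ru$, every solution is a subsolution to the linear equation $\partial_tz=\Delta z+\partial_rz$. This equation is conjugate to the heat equation with a repulsive Coulomb potential, and all its angular modes decay at the same rate. This gives an upper bound. The main difficulty is to find a matching lower bound, as the nonlinear term in \eqref{formula} is not small. The key observation is that, for a suitable radial solution $U$, the function $U^2/u$ is \emph{also} a subsolution to the linear equation outside a fixed ball. The two subsolutions provide two monotone approximations of the shape function, one from above and one from below. A Liouville theorem shows that they have the same limit.

\bigskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec.wp} recalls basic properties of \eqref{eq1}, and Section~\ref{sec.lin} deals with the linear equation. The shape function is constructed in Section~\ref{sec.shape}. Theorems~\ref{th.conv}, \ref{th.all}, and~\ref{th.concave} are proved in Sections~\ref{sec.conv}, \ref{sec.all}, and~\ref{sec.concave}, respectively. A spectral computation is postponed to the Appendix.

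\medskip

\noindent\textbf{Notation.} We set $e_r:=x/r$ and
$$
\A z:=\Delta z+\partial_rz+\frac z4,\qquad E[z]:=|\nabla z|+\partial_rz\ge0 .
$$
Linear equations with bounded coefficients are understood in the strong sense. We use without further comment the interior estimates, the weak and strong maximum principles, and the Harnack inequality for such equations, see \cite{Li96}.

\section{Well-posedness}\label{sec.wp}

For bounded continuous $u_0$, problem \eqref{eq1}-\eqref{eq2} has a unique bounded solution, which is classical for $t>0$ and obeys the comparison principle \cite{GGK03}. The difference $z$ of two solutions solves $\partial_tz=\Delta z+b\cdot\nabla z$ with $|b|\le1$. Hence
\begin{equation}\label{lip}
\|z(t)\|_\infty+\min\{1,\sqrt t\}\,\|\nabla z(t)\|_\infty\le C\|z(0)\|_\infty,
\end{equation}
and $u(t)>0$ in $\real^N$ for $t>0$ if $u_0\ge0$, $u_0\not\equiv0$.

We work with $v(t)=S(t)u_0:=e^{t/4}u(t)$, which solves
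\begin{equation}\label{eqv}
\partial_tv-\Delta v+|\nabla v|-\frac v4=0,\qquad\text{that is,}\qquad \partial_tv-\A v=-E[v].
\end{equation}
Positive multiples of solutions are solutions. The sum of two solutions is a subsolution, so that
\begin{equation}\label{super}
S(t)(f_1+f_2)\ge S(t)f_1+S(t)f_2 .
\end{equation}

Let $T(t)$ be the semigroup generated by $\A$ on bounded functions. It commutes with rotations. As $\Delta z+\partial_rz=e^{-r}\,{\rm div}(e^r\nabla z)$, it has a positive kernel which is symmetric with respect to $\mu$. By Duhamel's formula,
\begin{equation}\label{duhamel}
v(t)=T(t-s)v(s)-\int_s^tT(t-\sigma)E[v(\sigma)]\,d\sigma\le T(t-s)v(s),\qquad 0\le s<t .
\end{equation}

\begin{lemma}\label{lem.radial}
Let $b\in C^\infty([0,\infty))$ be bounded and non-increasing, and let $y$ be a bounded solution to $\partial_ty=\Delta y+b(r)\partial_ry$. If $y(0)$ is continuous, compactly supported, and radially non-increasing, then $y(t)$ is radially non-increasing for $t>0$.
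\end{lemma}

\begin{proof}
By approximation we may assume that $y(0)$ is smooth and constant near the origin. Then $z=\partial_ry$ is bounded and continuous, vanishes at $r=0$, and solves
$$
\partial_tz=\partial_r^2z+\Big(\frac{N-1}r+b\Big)\partial_rz+\Big(b'-\frac{N-1}{r^2}\Big)z,\qquad r>0 .
$$
The last coefficient is non-positive, and the maximum principle gives $z\le0$.
\end{proof}

Taking $b\equiv1$, we see that $E[T(t)f]=0$ for such an initial condition $f$. Therefore $S(t)f=T(t)f$.

\section{The linear equation}\label{sec.lin}

\subsection{Stationary solutions}

For $x\ne0$ one has
\begin{equation}\label{conj}
\A\big(e^{-r/2}z\big)=e^{-r/2}\Big(\Delta z-\frac\nu r\,z\Big).
\end{equation}
The functions $e^{r/2}K_\theta$ are the zero energy limits of the classical Coulomb scattering states in parabolic coordinates. We only need the following facts.

\begin{lemma}\label{lem.K}
\begin{itemize}
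\item[(a)] $K_\theta\in W^{2,\infty}_{loc}(\real^N)$ is positive and bounded, $\nabla\log K_\theta$ is bounded, and $\A K_\theta=0$. Moreover $K_\theta(r\omega)=K_\omega(r\theta)$ and $\int_\sph K_\theta(r\omega)\,d\theta=\phi(r)$.
\item[(b)] $\chi(r)=\prod_j(1+r/r_j)$, where $r_j>0$ and $\sum_j1/r_j=1/2$. In particular $-\phi'/\phi$ increases from $0$ to $1/2$ on $[0,\infty)$.
\item[(c)] For $\delta>0$, $K_\theta(r\omega)/\phi(r)\to0$ as $r\to\infty$, uniformly for $\omega\cdot\theta\le1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $N=1$ everything is explicit, so let $N\ge2$.

(a) The function $s=r+x\cdot\theta$ satisfies $|\nabla s|^2=2s/r$ and $\Delta s=2\nu/r$, while $sF''+\nu F'=\nu F/2$. Hence $\A K_\theta=0$ for $x\ne0$, by \eqref{conj}. The difference $K_\theta-1-x\cdot\theta/2$ is a power series in $(r,x\cdot\theta)$ with no term of degree less than two, which gives the regularity at the origin. The bounds hold because $0\le F'\le F/2$ on $[0,\infty)$ and $F$ is an entire function of order $1/2$. The last identity follows from $\int_\sph(1+\omega\cdot\theta)^nd\theta=2^n(\nu)_n/(2\nu)_n$.

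(b) We have $\chi(r)=\Gamma(2\nu)(\nu r)^{1/2-\nu}I_{2\nu-1}(2\sqrt{\nu r})$ and $\chi'(0)=1/2$. The claim is the product formula for Bessel functions \cite[\S10.21]{NIST}.

(c) Let $\delta\in(0,1)$. By (a), $\chi(r)\ge c_\delta F((2-\delta/2)r)$ with $c_\delta>0$. Since all the Taylor coefficients of $F$ are positive, $F(as)/F(s)\to0$ as $s\to\infty$ for each $a\in(0,1)$.
\end{proof}

By (b) there is $R_0=R_0(N)$ such that
\begin{equation}\label{R0}
-\frac{\phi'}{\phi}\ge\frac14\quad\text{outside }B:=B(0,R_0).
\end{equation}
For $h\in C(\sph)$ and $f\in X$ we define
$$
\Pi h(x):=\int_\sph K_\theta(x)h(\theta)\,d\theta,\qquad Mf(\theta):=\int fK_\theta\,d\mu .
$$
By (a) and (c),
\begin{equation}\label{approxid}
\lim_{r\to\infty}\frac{\Pi h(r\omega)}{\phi(r)}=h(\omega)\quad\text{uniformly in }\omega .
\end{equation}
By (a), $|Mf|\le\|f\|_*$, and truncating $f$ shows that $Mf\in C(\sph)$. Since $T(t)K_\theta=K_\theta$, $T(t)\phi=\phi$, and $T(t)$ is symmetric,
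\begin{equation}\label{cons}
MT(t)f=Mf,\qquad \|T(t)f\|_*\le\|f\|_* .
\end{equation}
The first identity also holds for any bounded measurable $f\ge0$, by Tonelli's theorem.

If $Y$ is a spherical harmonic of degree $\ell$, the Funk-Hecke formula and \eqref{approxid} give
\begin{equation}\label{FH}
\Pi Y(r\omega)=\phi_\ell(r)Y(\omega),\qquad\lim_{r\to\infty}\frac{\phi_\ell(r)}{\phi(r)}=1 .
\end{equation}
Here $\phi_\ell$ spans the solutions, regular at $r=0$, of the differential equation obtained by separating variables in $\A z=0$.

\subsection{Large time behavior}

The following ratio limit theorem is proved in the Appendix. We refer to \cite{Pi06} for general results and questions on limits of this kind.

\begin{proposition}\label{prop.lin}
The function $\gamma$ satisfies \eqref{gamma}. For $f\in X$, $t>0$, and $x\in\real^N$,
\begin{equation}\label{lin}
|T(t)f(x)|\le\gamma(t)\,\|f\|_*\,\phi(r),\qquad\lim_{t\to\infty}\frac{T(t)f(x)}{\gamma(t)}=\Pi Mf(x).
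\end{equation}
\end{proposition}

In particular $T(t)$ maps $X$ to $X$, and $S(t)$ maps $X_+$ to $X_+$ by \eqref{duhamel}. We record some consequences. First, $\gamma(t+s)/\gamma(t)\to1$ as $t\to\infty$, locally uniformly in $s$. Next, there is $J\in L^1(0,\infty)$ such that
\begin{equation}\label{subexp}
\gamma(1+\sigma)\,\gamma(1+t-\sigma)\le J(\sigma)\,\gamma(t),\qquad t\ge1,\quad0\le\sigma\le t/2 .
\end{equation}
For $N=1$ we take $J(\sigma)=C(1+\sigma)^{-3/2}$. For $N\ge2$ we take $J(\sigma)=C\exp(-\kappa(2-2^{1/3})\sigma^{1/3})$, since $t^{1/3}-(t-\sigma)^{1/3}\le(2^{1/3}-1)\sigma^{1/3}$ for $t\ge2\sigma$.

If $f$ is bounded with compact support, then \eqref{lin} for $t\ge1$, and $|f|\le C\phi$ for $t\le1$, give
\begin{equation}\label{cpt}
|T(t)f|\le C(f)\,\gamma(1+t)\,\phi,\qquad t\ge0 .
\end{equation}
Comparison with a multiple of $\exp(Ct-\sqrt{1+r^2})$ shows that $T(t)\one_B/\phi\to0$ as $r\to\infty$ for each fixed $t$. By \eqref{cpt} and dominated convergence,
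\begin{equation}\label{green}
Q:=\int_0^\infty T(t)\one_B\,dt\quad\text{satisfies}\quad Q\le C\phi,\qquad\lim_{r\to\infty}\frac{Q}{\phi}=0 .
\end{equation}

We also need a convergence result in $L^1(K_\theta\,d\mu)$. Its proof uses the Harnack inequality in the manner of Kor\'anyi and Taylor \cite{KT85}.

\begin{proposition}\label{prop.zero}
Let $\theta\in\sph$ and $f\in X$ with $Mf(\theta)=0$. Then $\int|T(t)f|K_\theta\,d\mu\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Assume for contradiction that the integral is at least $\delta>0$ along a sequence $t_n\to\infty$, and set
$$
H_n(t):=T(t+t_n)\big[K_\theta\,{\rm sign}(T(t_n)f)\big],\qquad t>-t_n .
$$
Then $|H_n|\le K_\theta$ and, by symmetry, $\int fH_n(0)\,d\mu\ge\delta$. A subsequence converges locally uniformly to a solution $H$ of $\partial_tH=\A H$ in $\real\times\real^N$, with $|H|\le K_\theta$ and $\int fH(0)\,d\mu\ge\delta$. It suffices to show that $H$ is a constant multiple of $K_\theta$, since this contradicts $Mf(\theta)=0$.

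\emph{Step 1: $H$ does not depend on time.} The function $y=H/K_\theta$ satisfies $|y|\le1$ and
$$
\partial_ty=\Delta y+(e_r+2\nabla\log K_\theta)\cdot\nabla y .
$$
The drift is bounded and independent of $t$. Fix $\tau>0$, set $z(t)=y(t+\tau)-y(t)$, and suppose that $a:=\sup z>0$. As $a-z$ is a non-negative solution, the Harnack inequality gives $C\ge1$, independent of $(t,x)$, such that
$$
(a-z)(t-j\tau,x)\le C^j(a-z)(t,x),\qquad j\ge0 .
$$
Take an integer $n>4/a$ and a point where $(a-z)(t,x)\le C^{-n}a/2$. Then
$$
y(t+\tau,x)-y(t-(n-1)\tau,x)=\sum_{j=0}^{n-1}z(t-j\tau,x)\ge\frac{na}2>2,
$$
which is impossible. Thus $z\le0$. The same argument for $-y$ gives $z\equiv0$.

\emph{Step 2: identification of $H$.} For a spherical harmonic $Y$ of degree $\ell$, separation of variables gives $\int_\sph H(r\omega)Y(\omega)\,d\omega=a_Y\phi_\ell(r)$ for some constant $a_Y$. Let $a_1$ correspond to $Y\equiv1$. By \eqref{FH}, \eqref{approxid}, and $|H|\le K_\theta$,
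$$
|a_Y-a_1Y(\theta)|\le\lim_{r\to\infty}\frac1{\phi(r)}\int_\sph K_\theta(r\omega)\,|Y(\omega)-Y(\theta)|\,d\omega=0 .
$$
Since $\int_\sph K_\theta(r\omega)Y(\omega)\,d\omega=\phi_\ell(r)Y(\theta)$, the functions $H$ and $a_1K_\theta$ have the same expansion in spherical harmonics. Hence they coincide.
\end{proof}

\section{The shape function}\label{sec.shape}

Let $u_0\in X_+$ and $v(t)=S(t)u_0$. Applying $M$ to \eqref{duhamel} and using \eqref{cons}, we get
\begin{equation}\label{mass}
Mv(t)(\theta)=Mu_0(\theta)-\int_0^t\int E[v(\sigma)]K_\theta\,d\mu\,d\sigma .
\end{equation}
Thus $Mv(t)$ decreases to the function $\Lambda[u_0]\ge0$ in \eqref{formula}, and $\Lambda[S(t)u_0]=\Lambda[u_0]$. We now construct a second approximation of $\Lambda[u_0]$, from below.

A \emph{radial minorant} of $u_0$ is a function $\psi=\beta(r)\phi(r)\le u_0$, where $\beta\not\equiv0$ is continuous, non-negative, non-increasing, and compactly supported. One exists if $u_0(0)>0$, and in particular after replacing $u_0$ by $S(1)u_0$. Given $\psi$, we set
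\begin{equation}\label{defw}
U(t):=T(t)\psi,\qquad m:=\int\psi\phi\,d\mu>0,\qquad w:=\frac{U^2}v .
\end{equation}
Then $MU(t)\equiv m$. As $\psi$ is radially non-increasing, $U(t)=S(t)\psi\le v(t)$, so that
$$
0<w\le U\le v\qquad\text{for }t>0 .
$$
In particular $w$ extends continuously to $t=0$, with $w(0)=\psi^2/u_0$ where $\psi>0$ and $w(0)=0$ elsewhere. Also $w(t)\in X$ for $t\ge0$.

\begin{lemma}\label{lem.w}
For $0\le s<t$,
\begin{equation}\label{duhw}
w(t)\le T(t-s)w(s)+\int_s^tT(t-\sigma)\big[U(\sigma)\one_B\big]\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The function $y=U/\phi$ is bounded and solves $\partial_ty=\Delta y+2(\chi'/\chi)\partial_ry$ with $y(0)=\beta$. By Lemmas~\ref{lem.radial} and~\ref{lem.K}(b), it is radially non-increasing. Therefore
$$
P:=-\frac{\partial_rU}U\ge-\frac{\phi'}\phi\ge0,
$$
and $P\ge1/4$ outside $B$ by \eqref{R0}.

Let $\xi:=\nabla\log(v/U)$. Since $\partial_tU=\A U$ and $\partial_tv-\A v=-E[v]$, the chain rule gives
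$$
\partial_tw-\A w=w\Big(\frac{E[v]}v-2|\xi|^2\Big).
$$
From $\nabla v/v=\xi-Pe_r$ we obtain
$$
\frac{E[v]}v=|\xi-Pe_r|+\xi\cdot e_r-P\le\min\Big\{2|\xi|,\frac{|\xi|^2}{2P}\Big\}.
$$
The first bound is the triangle inequality, and the second follows from $|p|\le|p|^2/(2P)+P/2$ with $p=\xi-Pe_r$. Outside $B$, the second bound gives $\partial_tw-\A w\le0$. In $B$, the first gives $\partial_tw-\A w\le w/2\le U$. The maximum principle yields \eqref{duhw}.
\end{proof}

Let $c_N:=\sup\{K_\theta(x):\theta\in\sph,\ x\in B\}$ and
$$
\e_\psi(s):=c_N\int_s^\infty\int_BU(\sigma)\,d\mu\,d\sigma .
$$
By \eqref{cpt}, \eqref{green}, and the symmetry of $T$,
\begin{equation}\label{eps}
\e_\psi(0)=c_N\int\psi Q\,d\mu<\infty,\qquad\lim_{s\to\infty}\e_\psi(s)=0 .
\end{equation}

\begin{proposition}\label{prop.sandwich}
Let $\psi$ be a radial minorant of $u_0\in X_+$. Then $g=\Lambda[u_0]$ is continuous, $g\ge m$, and
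\begin{equation}\label{sandwich}
\frac{m^2}{Mw(s)+\e_\psi(s)}\le g\le Mv(s),\qquad s\ge0 .
\end{equation}
Both bounds converge to $g$ uniformly on $\sph$ as $s\to\infty$.
\end{proposition}

\begin{proof}
The bound $g\ge m$ follows from $v\ge U$. Applying $M$ to \eqref{duhw} shows that $s\mapsto Mw(s)+\e_\psi(s)$ is non-increasing. Let us identify its limit.

Fix $\theta$, and write $\|\cdot\|_\theta$ for the norm of $L^1(K_\theta\,d\mu)$. Set $\lambda:=g(\theta)/m$ and $\lambda_s:=Mv(s)(\theta)/m\ge\lambda$. For $t>s$,
$$
v(t)-\lambda U(t)=\big[v(t)-T(t-s)v(s)\big]+T(t-s)\big[v(s)-\lambda_sU(s)\big]+(\lambda_s-\lambda)U(t).
$$
The first term is non-positive, so its norm is $Mv(s)(\theta)-Mv(t)(\theta)\le m(\lambda_s-\lambda)$. The norm of the second term tends to zero as $t\to\infty$, by Proposition~\ref{prop.zero}. The norm of the third is $m(\lambda_s-\lambda)$. Letting $t\to\infty$ and then $s\to\infty$, we find that $\|v(t)-\lambda U(t)\|_\theta\to0$. Since $U\le v$,
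$$
\Big|w-\frac U\lambda\Big|=\frac{U}{\lambda v}\,|\lambda U-v|\le\frac1\lambda\,|v-\lambda U| .
$$
Hence $Mw(t)(\theta)\to m/\lambda=m^2/g(\theta)$, which proves \eqref{sandwich}.

We have shown that $g$ is both a decreasing and an increasing pointwise limit of continuous functions. It is therefore continuous, and both convergences are uniform by Dini's theorem.
\end{proof}

Replacing $u_0$ by $S(1)u_0$, we see that $\Lambda[u_0]$ is positive and continuous for every $u_0\in X_+$.

\begin{proposition}\label{prop.cont}
The map $\Lambda:X_+\to C(\sph)$ is continuous.
\end{proposition}

\begin{proof}
Let $u_0^n\to u_0$ in $X_+$. Set $v^n(t)=S(t)u_0^n$ and $d_n=u_0^n-u_0$. For fixed $t$, $v^n(t)\to v(t)$ uniformly by \eqref{lip}. Moreover
$$
|v^n(t)-v(t)|\le T(t)\bar u_0+T(t)\bar d_n,
$$
where $T(t)\bar u_0$ is a fixed radial element of $X$ and $\|T(t)\bar d_n\|_*\to0$. Hence $v^n(t)\to v(t)$ in $X$.

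We may thus replace the data by their images under $S(1)$ and assume that $u_0>0$. Then $u_0$ and the $u_0^n$, for $n$ large, have a common radial minorant $\psi$. For fixed $s>0$, the functions $w^n(s)=U(s)^2/v^n(s)$ are bounded by $U(s)$ and converge locally uniformly to $w(s)$. So $Mv^n(s)\to Mv(s)$ and $Mw^n(s)\to Mw(s)$ uniformly on $\sph$. By \eqref{sandwich},
$$
\limsup_{n\to\infty}\big\|\Lambda[u_0^n]-\Lambda[u_0]\big\|_\infty\le\Big\|Mv(s)-\frac{m^2}{Mw(s)+\e_\psi(s)}\Big\|_\infty .
$$
The right-hand side tends to zero as $s\to\infty$.
\end{proof}

\section{Convergence to a profile}\label{sec.conv}

We first show that a solution defined for all times is determined by its behavior as $r\to\infty$.

\begin{lemma}\label{lem.uniq}
Let $g\in C(\sph)$ be positive. Consider the solutions $V$ to \eqref{eqv} in $\real\times\real^N$ such that $C^{-1}\phi\le V\le C\phi$ for some $C$, and $V(t,r\theta)/\phi(r)\to g(\theta)$ as $r\to\infty$, uniformly in $(t,\theta)$. There is at most one such solution, and it does not depend on time. In particular, there is at most one profile with shape function $g$.
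\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be two such solutions, and suppose that $\lambda:=\sup V_1/V_2>1$. If $(t_n,x_n)$ is a maximizing sequence, then $(x_n)$ is bounded. Translating time by $t_n$ and passing to the limit along a subsequence, we may assume that the supremum is attained at a point $(0,x_*)$.

The function $\lambda V_2-V_1\ge0$ is a difference of two solutions, so it solves a linear equation with bounded coefficients. It vanishes at $(0,x_*)$, hence everywhere for $t\le0$ by the strong maximum principle. This contradicts the behavior as $r\to\infty$. Thus $V_1\le V_2$, and $V_1=V_2$ by symmetry. Comparing $V$ with its translates in time shows that it is stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.conv}]
In view of Section~\ref{sec.shape} and Lemma~\ref{lem.uniq}, it remains to prove that $\Phi_g$ exists and that \eqref{conv} holds. Since $\gamma(t-1)/\gamma(t)\to1$, we may assume that $u_0$ has a radial minorant $\psi$. We use the notation \eqref{defw}.

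\emph{Step 1: upper bound.} By \eqref{duhamel} and \eqref{lin},
\begin{equation}\label{dom}
v(t)\le\gamma(t)\,\|u_0\|_*\,\phi,
\end{equation}
and $\limsup_{t\to\infty}v(t,x)/\gamma(t)\le\Pi Mv(s)(x)$ for each $s$. Letting $s\to\infty$, we obtain
\begin{equation}\label{upper}
\limsup_{t\to\infty}\frac{v(t,x)}{\gamma(t)}\le\Pi g(x).
\end{equation}

\emph{Step 2: lower bound.} Fix $s>0$ and let $t>\max\{2s,1\}$. By \eqref{cpt}, the last term in \eqref{duhw} is at most
$$
C\int_s^{t/2}\gamma(1+\sigma)\,T(t-\sigma)\one_B\,d\sigma+C\int_0^{t/2}\gamma(1+t-\tau)\,T(\tau)\one_B\,d\tau,
$$
with $C$ independent of $s$ and $t$. We divide by $\gamma(t)$. By \eqref{cpt} and \eqref{subexp}, the first integral is then at most $C\phi\int_s^\infty J$. The second converges pointwise to $Q$ as $t\to\infty$, its integrand being dominated by $CJ(\tau)\phi$. Together with \eqref{lin}, this gives
$$
\limsup_{t\to\infty}\frac{w(t,x)}{\gamma(t)}\le\Pi Mw(s)(x)+C\phi(r)\int_s^\infty J+CQ(x).
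$$
We let $s\to\infty$ and use Proposition~\ref{prop.sandwich}. Since $v=U^2/w$ and $U(t)/\gamma(t)\to m\phi$, we conclude that
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac{v(t,x)}{\gamma(t)}\ge\underline\Phi(x):=\frac{m^2\phi(r)^2}{m^2\,\Pi(1/g)(x)+CQ(x)} .
\end{equation}
By \eqref{approxid} and \eqref{green}, both $\Pi g/\phi$ and $\underline\Phi/\phi$ lie between two positive constants. Both converge to $g(\theta)$ at $x=r\theta$ as $r\to\infty$, uniformly in $\theta$.

\emph{Step 3: convergence.} Let $t_n\to\infty$. The functions $V_n(t,x):=v(t_n+t,x)/\gamma(t_n)$ solve \eqref{eqv} and are locally uniformly bounded by \eqref{dom}. By interior estimates, a subsequence converges locally uniformly, together with the gradients, to a classical solution $V$ of \eqref{eqv} in $\real\times\real^N$. By \eqref{upper} and \eqref{lower},
$$
\underline\Phi(x)\le V(t,x)\le\Pi g(x),\qquad(t,x)\in\real\times\real^N .
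$$
By Lemma~\ref{lem.uniq}, $V$ is stationary and is the unique profile $\Phi_g$ with shape function $g$.

The limit does not depend on the sequence, so $v(t)/\gamma(t)\to\Phi_g$ locally uniformly. By \eqref{dom}, the convergence holds in $L^1\cap L^\infty$. Finally, $S(1)\Phi_g=\Phi_g$ and \eqref{lip} give
$$
\Big\|\frac{\nabla v(t)}{\gamma(t)}-\nabla\Phi_g\Big\|_\infty\le C\Big\|\frac{v(t-1)}{\gamma(t)}-\Phi_g\Big\|_\infty\longrightarrow0 .\qedhere
$$
\end{proof}

We end this section with the optimality of the decay condition.

\begin{proposition}\label{prop.opt}
Let $u_0$ be bounded and continuous. Assume that $u_0\ge f\ge0$, where $f$ is continuous and radially non-increasing with $\|f\|_*=\infty$. Then $e^{t/4}u(t,x)/\gamma(t)\to\infty$ as $t\to\infty$, for every $x\in\real^N$.
\end{proposition}

\begin{proof}
The truncations $f_n:=f\min\{1,(n-r)_+\}$ are radially non-increasing, so $v(t)\ge S(t)f_n=T(t)f_n$. By \eqref{lin}, $\liminf v(t,x)/\gamma(t)\ge\|f_n\|_*\phi(r)$, and $\|f_n\|_*\to\infty$.
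\end{proof}

\section{Non-universality}\label{sec.all}

Although $\Lambda$ is nonlinear, it is almost additive when one adds a low and very wide perturbation. We set $\Lambda[0]:=0$.

\begin{lemma}\label{lem.add}
Let $h\in C(\sph)$ be positive. There are compactly supported functions $f_R\in X_+$, $R\ge1$, such that $\|f_R\|_*\le\|h\|_\infty$ and, as $R\to\infty$,
$$
\|f_R\|_\infty\to0,\qquad\Lambda[u_0+f_R]\to\Lambda[u_0]+h\quad\text{in }C(\sph),
$$
for every $u_0\in X_+\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $\beta:[0,\infty)\to[0,1]$ be continuous and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$
Z_R:=\int\beta(r/R)\phi^2\,d\mu,\qquad\beta_R(r):=\frac{\beta(r/R)}{Z_R},\qquad f_R:=\beta_R\,\Pi h .
$$
Since $\phi^2e^r=\chi^2\ge1$, we have $Z_R\to\infty$. The claims on the norms of $f_R$ follow from $\Pi h\le\|h\|_\infty\phi$. Moreover, the probability measures $d\pi_R:=\beta_R\phi^2e^rr^{N-1}dr$ on $(0,\infty)$ give vanishing mass to bounded sets as $R\to\infty$.

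\emph{Step 1: $u_0=0$.} Let $a$ be a bounded continuous function such that $a(r\omega)\to a_\infty(\omega)$ uniformly as $r\to\infty$. By \eqref{approxid},
\begin{equation}\label{far}
M[\beta_R\phi a](\theta)=\int_0^\infty\Big(\frac1{\phi(r)}\int_\sph a(r\omega)K_\theta(r\omega)\,d\omega\Big)d\pi_R(r)\longrightarrow a_\infty(\theta)
\end{equation}
uniformly in $\theta$.

Let $m:=\min h$. Then $\psi_R:=m\beta_R\phi$ is a radial minorant of $f_R$, and $\int\psi_R\phi\,d\mu=m$. We apply \eqref{far} with $a=\Pi h/\phi$ and with $a=m^2\phi/\Pi h$. This gives
$$
Mf_R\to h,\qquad M\big[\psi_R^2/f_R\big]\to\frac{m^2}h
$$
uniformly. By \eqref{eps} and \eqref{green}, $\e_{\psi_R}(0)=c_Nm\int(Q/\phi)\,d\pi_R\to0$. Now \eqref{sandwich} with $s=0$ shows that $\Lambda[f_R]\to h$ uniformly.

\emph{Step 2: $u_0\in X_+$.} By \eqref{super}, $\Lambda[u_0+f_R]\ge\Lambda[u_0]+\Lambda[f_R]$, which gives the lower bound. For the upper bound, let $v(t)=S(t)u_0$ and $v_R(t)=S(t)(u_0+f_R)$, and fix $L>1$. Since $E\ge0$, \eqref{mass} gives
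$$
\Lambda[u_0+f_R](\theta)\le Mu_0(\theta)+Mf_R(\theta)-\int_{1/L}^L\int_{B(0,L)}E[v_R]K_\theta\,d\mu\,dt .
$$
By \eqref{lip}, $E[v_R]\to E[v]$ uniformly on the domain of integration. So the right-hand side converges uniformly to $g_L+h$, where
$$
g_L(\theta):=Mu_0(\theta)-\int_{1/L}^L\int_{B(0,L)}E[v]K_\theta\,d\mu\,dt .
$$
The continuous functions $g_L$ decrease to the continuous function $\Lambda[u_0]$ as $L\to\infty$. The convergence is uniform by Dini's theorem, and the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.all}]
(i) Starting from $u^0_0:=0$, we construct $u_0^n\in X_+\cup\{0\}$ such that
\begin{equation}\label{induction}
\big|\Lambda[u^n_0]-(1-2^{-n})g\big|\le2^{-n-2}g .
\end{equation}
If \eqref{induction} holds, then $h_n:=(1-2^{-n-1})g-\Lambda[u_0^n]$ satisfies $0<h_n\le2^{-n}g$. Lemma~\ref{lem.add} provides $f^n\in X_+$ with
$$
\|f^n\|_X\le2^{1-n}\|g\|_\infty,\qquad\big|\Lambda[u_0^n+f^n]-\Lambda[u_0^n]-h_n\big|\le2^{-n-3}\min g .
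$$
Then $u_0^{n+1}:=u_0^n+f^n$ satisfies \eqref{induction} at rank $n+1$. The sequence converges in $X$ to some $u_0\in X_+$, and $\Lambda[u_0]=g$ by Proposition~\ref{prop.cont}. The last assertion follows from the same proposition, as smooth compactly supported data are dense in $X_+$.

(ii) Since $\phi'/\phi\to-1/2$, we have $\phi(|r\theta-x_0|)/\phi(r)\to e^{x_0\cdot\theta/2}$ uniformly in $\theta$. Thus $a\phi(|\cdot-x_0|)$ is the profile with shape function $ae^{x_0\cdot\theta/2}$. Conversely, $\Phi_g(\cdot+x_0)$ has shape function $g(\theta)e^{-x_0\cdot\theta/2}$. This function is constant if $\Phi_g$ is radially symmetric about $x_0$.

(iii) Let $\Sigma$ be the set of positive functions on $\sph$ whose logarithm is the restriction of an affine function. If $N=1$, it contains every positive function on $\sph=\{-1,1\}$. If $N\ge2$, it is closed and has empty interior among the positive continuous functions. Hence $\{u_0\in X_+:\Lambda[u_0]\notin\Sigma\}$ is open. Given $u_0\in X_+$, we can choose an arbitrarily small positive $h$ with $\Lambda[u_0]+h\notin\Sigma$. By Lemma~\ref{lem.add}, for $R$ large, $\Lambda[u_0+f_R]\notin\Sigma$ and $\|f_R\|_X\le2\|h\|_\infty$. So this open set is dense.
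\end{proof}

\section{Log-concavity}\label{sec.concave}

We use the concavity function of Korevaar \cite{Ko83}. The shape function plays no role in the conclusion, because its contribution vanishes at infinity. Let $\zeta:=\log\Phi_g$ and
$$
Z(x,y):=\zeta(x)+\zeta(y)-2\zeta\Big(\frac{x+y}2\Big).
$$

\begin{lemma}\label{lem.inf}
We have $\limsup_{|x|+|y|\to\infty}Z(x,y)\le0$.
\end{lemma}

\begin{proof}
Suppose that $Z(x_n,y_n)\ge\delta>0$ with $|x_n|\le|y_n|\to\infty$. Set $c_n=(x_n+y_n)/2$ and $s_n=(|x_n|+|y_n|)/2\ge|c_n|$. With $L:=\log(\Phi_g/\phi)$, which is bounded,
$$
Z(x_n,y_n)=\log\frac{\chi(|x_n|)\chi(|y_n|)}{\chi(s_n)^2}+2\log\frac{\phi(s_n)}{\phi(|c_n|)}+\big[L(x_n)+L(y_n)-2L(c_n)\big].
$$
The first two terms are non-positive by Lemma~\ref{lem.K}(b), so both are bounded. By the product formula, the first is at most
$$
\log\frac{(r_1+|x_n|)(r_1+|y_n|)}{(r_1+s_n)^2},
$$
which forces $|x_n|\to\infty$. By \eqref{R0}, the boundedness of the second implies that $s_n-|c_n|$ is bounded. Therefore
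$$
\frac{|x_n||y_n|}4\,\Big|\frac{x_n}{|x_n|}-\frac{y_n}{|y_n|}\Big|^2=s_n^2-|c_n|^2\le C|y_n| .
$$
So $x_n$, $y_n$, and $c_n$ tend to infinity, and the angles between them tend to zero. By \eqref{shape} and the continuity of $g$, the bracket tends to zero. This contradicts $Z(x_n,y_n)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.concave}]
The function $\zeta$ solves
$$
\Delta\zeta=|\nabla\zeta|-|\nabla\zeta|^2-\frac14 .
$$
On $B(x,1)$, the solution $\Phi_g/\Phi_g(x)$ of \eqref{eig} lies between two positive constants independent of $x$. By interior estimates, $\nabla\zeta$ and $D^2\zeta$ are thus bounded in $\real^N$.

Assume for contradiction that $Z\ge0$ at some pair of distinct points. By Lemma~\ref{lem.inf}, $\delta:=\sup Z\ge0$ is attained at a pair $(x,y)$ with $x\ne y$. For $a\in\real^N$, define
$$
z(a):=\delta-Z(x+a,y+a)\ge0,
$$
and let $p_1$, $p_2$, $p_0$ be the values of $\nabla\zeta$ at $x+a$, $y+a$, and their midpoint. Then $z(0)=0$, $\nabla z=2p_0-p_1-p_2$, and
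$$
\Delta z=\big(|p_1|^2+|p_2|^2-2|p_0|^2\big)-\big(|p_1|+|p_2|-2|p_0|\big).
$$
The second bracket is at least $-|\nabla z|$, by the triangle inequality. The first equals
$$
|p_1-p_0|^2+|p_2-p_0|^2-2p_0\cdot\nabla z=|\nabla Z(x+a,y+a)|^2-2p_0\cdot\nabla z .
$$
Since $\delta-Z$ is non-negative on $\real^{2N}$ and has a bounded Hessian, $|\nabla Z|^2\le C(\delta-Z)$. Altogether,
$$
\Delta z\le C\big(z+|\nabla z|\big)\quad\text{in }\real^N,
$$
and the strong maximum principle gives $z\equiv0$.

Letting $|a|\to\infty$ and using Lemma~\ref{lem.inf}, we find $\delta=0$. Then $z\equiv0$ implies that $j\mapsto\zeta(j(y-x)/2)$ is affine on $\mathbb Z$. This is impossible, because $\zeta\to-\infty$ at infinity. Hence $Z(x,y)<0$ whenever $x\ne y$, and $\zeta$ is strictly concave.

In particular $\Phi_g$, which vanishes at infinity, has exactly one maximum point. By the uniform convergence \eqref{conv}, the maximum points of $u(t)$ converge to it.
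\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop.lin}}

Let first $N\ge2$. By \eqref{conj}, on functions $e^{-r/2}a(r)Y(\omega)$ with $Y$ a spherical harmonic of degree $\ell$, the operator $-\A$ acts on $a$ as the Friedrichs realization in $L^2(r^{N-1}dr)$ of
$$
\mathcal H_\ell:=-\partial_r^2-\frac{N-1}r\,\partial_r+\frac{\ell(\ell+N-2)}{r^2}+\frac\nu r .
$$
Let $\chi_\ell(r,k)$ be the solution to $\mathcal H_\ell\chi_\ell=k^2\chi_\ell$ with $\chi_\ell\sim r^\ell$ as $r\to0$. It is continuous in $(r,k)\in[0,\infty)^2$, and $\chi_0(\cdot,0)=\chi$. Set
$$
\hat a(k):=\int_0^\infty a(r)\chi_\ell(r,k)\,r^{N-1}dr
$$
and
$$
\rho_\ell(k):=\frac2\pi\,\frac{4^{\ell+\nu-1}e^{-\pi\eta}\,|\Gamma(\ell+\nu+i\eta)|^2}{\Gamma(2\ell+2\nu)^2}\,k^{2\ell+2\nu},\qquad\eta:=\frac\nu{2k}.
$$
Then $(\pi\rho_\ell/2)^{1/2}r^\nu\chi_\ell$ is the regular Coulomb wave function of order $\ell+\nu-1$, with parameter $\eta$ and argument $kr$ \cite[\S33.2]{NIST}. We use the classical completeness of these functions:
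\begin{quote}
the map $a\mapsto\hat a$ extends to a unitary map from $L^2(r^{N-1}dr)$ onto $L^2(\rho_\ell\,dk)$, which turns $\mathcal H_\ell$ into multiplication by $k^2$.
\end{quote}
This is the Hankel-Whittaker transformation of \cite[Section~3]{DR18}, whose parameters $(\beta,m)$ are here $(-\nu,\ell+N/2-1)$. There are no eigenvalues, since the potential is repulsive.

For $N=1$, only $\ell=0$ and $\ell=1$ occur. The operator is $-\partial_r^2$, with the boundary conditions $a'(0)=a(0)/2$ and $a(0)=0$, respectively. The same statement holds with
$$
\chi_0=\cos kr+\frac{\sin kr}{2k},\quad\rho_0=\frac{8k^2}{\pi(1+4k^2)},\qquad\chi_1=\frac{\sin kr}k,\quad\rho_1=\frac{2k^2}\pi .
$$
In all dimensions, if $f=e^{-r/2}a(r)Y(\omega)$ with $a\in C_c((0,\infty))$, then
\begin{equation}\label{spectral}
T(t)f(r\omega)=e^{-r/2}Y(\omega)\int_0^\infty e^{-tk^2}\chi_\ell(r,k)\,\hat a(k)\,\rho_\ell(k)\,dk .
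\end{equation}
We define
\begin{equation}\label{defgamma}
\gamma(t):=\int_0^\infty e^{-tk^2}\rho_0(k)\,dk .
\end{equation}

\emph{Step 1: the behavior of $\gamma$.} For $N\ge2$, Stirling's formula $|\Gamma(s+i\eta)|^2\sim2\pi\eta^{2s-1}e^{-\pi\eta}$ as $\eta\to\infty$ gives
\begin{equation}\label{gamow}
\rho_\ell(k)\sim\frac{2\nu^{2\ell+2\nu-1}}{\Gamma(2\ell+2\nu)^2}\,k\,e^{-\pi\nu/k}\qquad\text{as }k\to0 .
\end{equation}
The function $k\mapsto tk^2+\pi\nu/k$ attains its minimum $\kappa t^{1/3}$ at $k=(\pi\nu/2t)^{1/3}$, where its second derivative is $6t$. Laplace's method yields \eqref{gamma}. For $N=1$, \eqref{gamma} follows from $\rho_0\sim8k^2/\pi$.

\emph{Step 2: the upper bound.} The function $\chi_\ell(\cdot,0)$ is a power series with non-negative coefficients. Hence $y=\chi_\ell(\cdot,k)/\chi_\ell(\cdot,0)$ solves
$$
y''+by'+k^2y=0,\qquad y(0)=1,\quad y'(0)=0,
$$
with $b=(N-1)/r+2\partial_r\log\chi_\ell(r,0)\ge0$. So $(y')^2+k^2y^2$ is non-increasing, and
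\begin{equation}\label{chik}
|\chi_\ell(r,k)|\le\chi_\ell(r,0).
\end{equation}
By \eqref{spectral} with $\ell=0$, we get $T(t)f\le\gamma(t)\|f\|_*\phi$ for radial $f\ge0$ with compact support in $\real^N\setminus\{0\}$. Monotone convergence removes the restriction on the support. Since $|T(t)f|\le T(t)\bar f$, the bound in \eqref{lin} follows for all $f\in X$.

\emph{Step 3: the limit.} In \eqref{FH} we have $\phi_\ell=c_\ell\,e^{-r/2}\chi_\ell(r,0)$ for some constant $c_\ell$. For $N\ge2$, we compare the coefficients of $r^\ell$, using
$$
\int_\sph(\omega\cdot\theta)^\ell\,Y(\theta)\,d\theta=\frac{\ell!}{2^\ell(N/2)_\ell}\,Y(\omega).
$$
This gives
$$
c_\ell=\frac{\nu^\ell}{4^\ell(\nu)_\ell(\nu+1/2)_\ell}=\frac{\nu^\ell}{(2\nu)_{2\ell}} .
$$
For $N=1$ we have $c_0=1$ and $c_1=1/2$. By \eqref{gamow}, or by the explicit formulas if $N=1$,
$$
\lim_{k\to0}\frac{\rho_\ell(k)}{\rho_0(k)}=c_\ell^2 .
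$$

The probability measures $e^{-tk^2}\rho_0(k)\,dk/\gamma(t)$ concentrate at $k=0$ as $t\to\infty$, and their moments of positive order tend to zero. For fixed $r$, the function $\chi_\ell(r,k)\hat a(k)\rho_\ell(k)/\rho_0(k)$ is continuous on $[0,\infty)$, with polynomial growth by \eqref{chik}. So, for $f$ as in \eqref{spectral},
$$
\lim_{t\to\infty}\frac{T(t)f(r\omega)}{\gamma(t)}=c_\ell^2\,\hat a(0)\,e^{-r/2}\chi_\ell(r,0)\,Y(\omega).
$$
By \eqref{FH}, $Mf=c_\ell\,\hat a(0)Y$, so the right-hand side is $\Pi Mf(r\omega)$.

Finite sums of such functions $f$ are dense in $X$ for the norm $\|\cdot\|_*$. Both $|T(t)f|/\gamma(t)$ and $|\Pi Mf|$ are bounded by $\|f\|_*\phi$. The limit in \eqref{lin} therefore holds for every $f\in X$. \qed

\end{document}
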